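\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\tauret}{\tau_{\mathrm{ret}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Bounds on the Increase of the Cover Time\\ when Edges are Added to a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding an edge to a connected graph can increase its cover time. Barlow, Ding, Nachmias and Peres proved that the increase is by a factor of at most $4$. We show that adding $k$ edges to a graph with $m$ edges multiplies the cover time by at most $1.15+2k/m$, and that the optimal factor is $1+2k/m$ when $k\geq m/\sqrt2$. It follows that the optimal constant in their theorem is $3$, and that it is $2k+1$ for $k$ edges. For a stationary start we find the optimal factor for every value of $k/m$; for one edge it is $1+(\sqrt2+o(1))/m$. The proofs use two positivity properties of the Green function of the walk stopped at the cover time. These also show that, for any reversible chain, the worst start is slower than a stationary start by a factor of at most $(1+\sqrt2)/2$, which is sharp.
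\end{abstract}

{\small\noindent\textbf{Keywords:} Random Walk, Cover Time, Electrical Network, Rayleigh Monotonicity}\\
{\small\textbf{AMS Subject Classification:} Primary 05C81, 60J10; Secondary 60J45, 05C35.}

\section{Introduction \& Results}

For a simple random walk on a finite connected graph $G=(V,E)$, let $\taucov$ be the first time by which every vertex has been visited. The cover time and the stationary cover time of $G$ are
\[
\tcov(G)=\max_{x\in V}\E_x[\taucov]\qquad\text{and}\qquad t_\pi(G)=\sum_{x\in V}\pi(x)\,\E_x[\taucov],
\]
where $\pi(x)=d(x)/2|E|$ and $d(x)$ is the degree of $x$. Our graphs have at least two vertices and may have loops and parallel edges. A loop contributes two to the degree.

Rayleigh's monotonicity law says that new edges cannot increase an effective resistance. Hence adding $k$ edges to a graph with $m$ edges multiplies each commute time by at most $1+k/m$. The corresponding problem for the cover time is harder, because the cover time is an alternating sum of exponentially many hitting times. Barlow, Ding, Nachmias \& Peres \cite{BDNP} proved that one new edge, possibly a loop or a parallel edge, multiplies $\tcov$ by at most $4$. We determine the best constant in this inequality, and we show how the factor depends on $k$ and $m$.

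Throughout, $G$ is a connected graph with $m$ edges, and $G^+$ is obtained from $G$ by adding $k\geq1$ edges on the same vertex set.

\begin{theorem}\label{worst}
For all $G$ and $G^+$ as above,
\[
\tcov(G^+)\leq\left(\frac{17(1+\sqrt5)}{48}+\frac{2k}{m}\right)\tcov(G)<\left(1.15+\frac{2k}{m}\right)\tcov(G).
\]
If $k\geq m/\sqrt2$, then $\tcov(G^+)\leq(1+2k/m)\,\tcov(G)$.
\end{theorem}

\begin{corollary}\label{best}
We have $\tcov(G^+)\leq(2k+1)\,\tcov(G)$, and for each $k$ equality can hold. In particular, the optimal constant for a single edge is $3$.
\end{corollary}

For a stationary start we obtain the optimal factor over the whole range. For $s\geq0$ let
\begin{equation}\label{Lambda}
\Lambda(s):=1+\frac{s\left(s+\sqrt{s^2+2s+2}\,\right)}{1+s}.
\end{equation}
Then $\Lambda(s)\leq1+2s$, and $\Lambda(s)=1+\sqrt2\,s+O(s^2)$ as $s\to0$.

\begin{theorem}\label{stationary}
For all $G$ and $G^+$ as above, $t_\pi(G^+)\leq\Lambda(k/m)\,t_\pi(G)$.
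\end{theorem}

New edges have two effects. They increase conductances, and they move stationary mass towards their endpoints. We separate these effects by writing the expected cover time as a bilinear form in the starting distribution and the stationary distribution. The kernel $F$ of this form depends only on the graph Laplacian. We prove that $F(\mu,\mu)$ cannot increase with the conductances when $\mu\geq0$, which controls the first effect. We also prove that $F$ is positive semidefinite, with a sharp lower bound, which controls the second.

Each of the two properties has a consequence for general reversible chains.

\begin{theorem}\label{peskun}
Let $P$ and $P'$ be irreducible transition matrices on a finite set, both reversible with respect to $\pi$. If $\langle f,(I-P)f\rangle_\pi\leq\langle f,(I-P')f\rangle_\pi$ for every $f$, then $\E_\pi[\taucov]$ is no larger for $P'$ than for $P$.
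\end{theorem}

\begin{theorem}\label{start}
For every finite irreducible reversible chain and every state $a$,
\[
\E_a[\taucov]\leq\frac{1+\sqrt2}{2}\,\E_\pi[\taucov]\qquad\text{and}\qquad \E_a[\tauret]\leq2\,\E_\pi[\taucov],
\]
where $\tauret:=\min\{t\geq\taucov:X_t=X_0\}$ is the cover-and-return time.
\end{theorem}

The next proposition collects the examples which show that these results are sharp.

\begin{proposition}\label{tight}\leavevmode
\begin{enumerate}[(i)]
\item For every odd $m$ and every $k$ there are graphs with $\tcov(G^+)=(1+2k/m)\,\tcov(G)$. There are also graphs with $k=1$, $m\to\infty$ and $t_\pi(G^+)/t_\pi(G)=1+(\sqrt2+o(1))/m$.
\item Fix $s>0$. There is a sequence of pairs of simple graphs with $k/m\to s$ and $\tcov(G^+)/\tcov(G)\to1+2s$, and another with $k/m\to s$ and $t_\pi(G^+)/t_\pi(G)\to\Lambda(s)$. Neither constant in Theorem \ref{start} can be reduced, even for simple graphs.
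\item There are $\varepsilon>0$ and graphs with $k=1$ and $m\to\infty$ such that $\tcov(G^+)\geq(1+\varepsilon)\,\tcov(G)$.
\end{enumerate}
\end{proposition}

Part (iii) shows that the constant $1.15$ in Theorem \ref{worst} cannot be replaced by $1$, in contrast with the stationary case. We do not determine the optimal factor for $\tcov$ as a function of $s=k/m$ when $s<1/\sqrt2$. In that range our results place it between $1+2s$ and $1.15+2s$.

\subsection{Outline of the Paper}
Related work and notation occupy the rest of this section. Section \ref{kernel} introduces the kernel $F$ and proves its two properties, Theorems \ref{mono} and \ref{cone}. Section \ref{chains} deduces the results on reversible chains, and Section \ref{edges} deduces the results on added edges. Proposition \ref{tight} is proved in Appendix \ref{appen}.

\subsection{Related Work}
The closest earlier result is the factor $4$ of Barlow, Ding, Nachmias \& Peres \cite{BDNP}. They obtain a walk on $G$ from a walk on $G^+$ by deleting the excursions which begin with the new edge. We know of no improvement to their constant, which is still the one quoted by Holmes \& Peres \cite{HP} in recent work on the monotonicity of multiple-cover times. Si \cite{Si} studies the exact change in the cover time caused by inserting one edge, and works it out for a family of trees.

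Ding, Lee \& Peres \cite{DLP} showed that $\tcov(G)/m$ is comparable to the square of the expected maximum of the Gaussian free field. Their comparison theorem \cite[Theorem 1.6]{DLP} gives $\tcov(G^+)\leq C(1+k/m)\,\tcov(G)$ with an unspecified universal constant $C$. Zhai \cite{Zhai} showed that the Gaussian formula is asymptotically exact when hitting times are negligible compared with the cover time. Our extremal examples have hitting and cover times of the same order, so the constants above lie outside that regime.

For the hitting time of a fixed set, the analogue of Theorem \ref{peskun} is a classical consequence of the Dirichlet principle \cite[Chapter 3]{AF}. Its hypothesis holds whenever $P'$ dominates $P$ in the ordering of Peskun \cite{Peskun}. Constant-factor comparisons between the different versions of the cover time can be found in \cite[Chapter 6]{AF}.

The use of an auxiliary ordering of the vertices, independent of the walk, is due to Matthews \cite{Matthews}. Here the ordering is produced by a walk on a second network. The cancellation in Lemma \ref{stair} is the familiar staircase formula for monomial ideals in two variables \cite[Chapter 3]{MS}. The law of the last vertex to be visited, which we also use, was studied by Lov\'asz \& Winkler \cite{LW}.

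\subsection{Further Preliminaries}
We identify functions and signed measures on $V$ with vectors in $\R^V$, with the standard inner product $\langle\cdot,\cdot\rangle$. The unit mass at $x$ is $\delta_x$, and $\mu(V)$ is the total mass of $\mu$. For a matrix $A$ we write $A(\mu,\rho):=\langle\mu,A\rho\rangle$, and in this notation we abbreviate $\delta_x$ to $x$.

Sums over $U$ run over the non-empty subsets of $V$, and $\sigma_U:=(-1)^{|U|+1}$. For $W\subseteq V$,
\begin{equation}\label{ie}
\sum_{\emptyset\neq U\subseteq W}\sigma_U=\one\{W\neq\emptyset\}.
\end{equation}

\subsubsection*{Networks and Green Functions}
The facts in this subsection are standard; see \cite[Chapter 2]{LP}. A network is a symmetric function $c:V\times V\to[0,\infty)$ whose support is connected. Put $d(x):=\sum_yc(x,y)$, $\vol:=\sum_xd(x)$ and $\pi:=d/\vol$. The walk $(X_t)$ moves from $x$ to $y$ with probability $c(x,y)/d(x)$. For a graph, $c(x,y)$ is the number of edges between $x$ and $y$, with loops counted twice, so $\vol=2m$. A reversible chain corresponds to $c(x,y)=\pi(x)P(x,y)$, with $\vol=1$.

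The Laplacian is $Lf(x):=\sum_yc(x,y)(f(x)-f(y))$. It is positive semidefinite and its kernel consists of the constants. We denote its pseudoinverse by $L^\dagger$.

For non-empty $U\subseteq V$ let $\tau_U:=\min\{t\geq0:X_t\in U\}$ and $\tau_U^+:=\min\{t\geq1:X_t\in U\}$, and let
\[
g_U(x,y):=\frac{1}{d(y)}\sum_{t\geq0}\P_x(X_t=y,\ t<\tau_U).
\]
We write $\tau_a$, $\tau_a^+$ and $g_a$ when $U=\{a\}$. The matrix $g_U$ is symmetric. For $\mu\in\R^V$, the function $f=g_U\mu$ is the unique solution of
\begin{equation}\label{dirichlet}
f=0\ \text{ on }U,\qquad Lf=\mu\ \text{ on }V\setminus U.
\end{equation}
If $\mu$ is a probability measure and $h_U^\mu$ is the law of $X_{\tau_U}$ under $\P_\mu$, then
\begin{equation}\label{balayage}
Lg_U\mu=\mu-h_U^\mu .
\end{equation}
Off $U$ this is \eqref{dirichlet}. At $u\in U$ it reads $h^\mu_U(u)=\mu(u)+\sum_yg_U(\mu,y)c(y,u)$, which is a decomposition according to the last step.

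\section{Bounds on the Cover Kernel}\label{kernel}

\begin{definition}
The cover kernel of a network is the matrix
\[
F(x,y):=\frac{1}{d(y)}\sum_{t\geq0}\P_x(X_t=y,\ t<\taucov).
\]
For a probability measure $\mu$, we write $\lambda_\mu$ for the law of $X_{\taucov}$ under $\P_\mu$.
\end{definition}

Directly from the definition we have $F(x,x)>0$ and
\begin{equation}\label{basic}
\E_x[\taucov]=\vol\cdot F(x,\pi),\qquad 0\leq g_a(x,y)\leq F(x,y)\quad\text{for all }a,x,y\in V.
\end{equation}
Applying \eqref{ie} to the set of vertices not visited by time $t$ gives $\one\{t<\taucov\}=\sum_U\sigma_U\one\{t<\tau_U\}$. Therefore
\begin{equation}\label{Fsum}
F=\sum_U\sigma_U\,g_U .
\end{equation}
In particular, $F$ is symmetric and depends only on $L$.

\begin{lemma}\label{last}
For every probability measure $\mu$ we have $LF\mu=\mu-\lambda_\mu$. Moreover, for all $a,y\in V$,
\begin{equation}\label{diag}
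F(a,a)-F(a,y)=g_a(\lambda_a,y)\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ie}, \eqref{balayage} and \eqref{Fsum} we have $LF\mu=\mu-\sum_U\sigma_Uh_U^\mu$. Fix a trajectory and a vertex $x$. We have $X_{\tau_U}=x$ exactly when $U$ consists of $x$ and an arbitrary set of vertices discovered after $x$. The signs $\sigma_U$ of these sets sum to $1$ if $x$ is discovered last, and to $0$ otherwise. Thus $\sum_U\sigma_Uh^\mu_U=\lambda_\mu$, which proves the first claim.

The function $y\mapsto F(a,a)-F(a,y)$ vanishes at $a$, and by the first claim its Laplacian is $\lambda_a-\delta_a$. It therefore equals $g_a\lambda_a$ by \eqref{dirichlet}.
\end{proof}

\subsection{Monotonicity in the Network}
Each term $g_U(\mu,\mu)$ in \eqref{Fsum} is monotone in the conductances, but the signs alternate. The following lemma turns the alternating sum of the differences into a sum of squares.

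\begin{lemma}\label{stair}
Consider two total orders on $V$, and let $f(U)$ and $f'(U)$ be the earliest elements of $U$ in the first and second order respectively. Then for any vectors $(v_x)_{x\in V}$ in a Euclidean space,
\[
\sum_U\sigma_U\,\langle v_{f(U)},v_{f'(U)}\rangle\geq0 .
\]
\end{lemma}

\begin{proof}
Suppose that $z$ precedes $x$ in both orders. If $z\in U$, then adding $x$ to $U$ or removing $x$ from $U$ changes neither $f(U)$ nor $f'(U)$, and it reverses $\sigma_U$. So the sets containing $z$ cancel in pairs, and we may delete $z$ from $V$ without changing the sum.

Repeat this until the two orders are opposite. List the remaining elements as $x_1,\dots,x_r$ in the first order. Then $f(U)=x_i$ and $f'(U)=x_j$, where $i$ and $j$ are the least and greatest indices occurring in $U$. The signs of the sets with given $i$ and $j$ sum to $1$ if $j=i$, to $-1$ if $j=i+1$, and to $0$ otherwise. The sum is therefore
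\[
\sum_{i=1}^r\|v_{x_i}\|^2-\sum_{i=1}^{r-1}\langle v_{x_i},v_{x_{i+1}}\rangle
=\frac12\left(\|v_{x_1}\|^2+\|v_{x_r}\|^2+\sum_{i=1}^{r-1}\|v_{x_i}-v_{x_{i+1}}\|^2\right)\geq0.\qedhere
\]
\end{proof}

\begin{theorem}\label{mono}
Consider two networks on $V$, with Laplacians $L,L'$ and cover kernels $F,F'$. If $L'-L$ is positive semidefinite, then $F'(\mu,\mu)\leq F(\mu,\mu)$ for every non-negative $\mu\in\R^V$.
\end{theorem}

\begin{proof}
By scaling we may assume that $\mu$ is a probability measure. Write $h_U$ and $h_U'$ for the hitting distributions on $U$ from $\mu$ in the two networks.

By \eqref{balayage}, the functions $g_U\mu$ and $L^\dagger(\mu-h_U)$ differ by a constant. Also, $g_U\mu$ vanishes on the support of $h'_U$, and $\mu-h_U'$ has total mass zero. Hence
\[
g_U(\mu,\mu)=\langle\mu-h'_U,\,g_U\mu\rangle=L^\dagger(\mu-h_U,\,\mu-h_U').
\]
Exchanging the networks gives $g'_U(\mu,\mu)=(L')^\dagger(\mu-h_U,\,\mu-h_U')$, with the same two arguments.

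The matrices $L$ and $L'$ are invertible on the orthogonal complement of the constants, and inversion reverses the positive semidefinite order. So $A:=L^\dagger-(L')^\dagger$ is positive semidefinite. Put $v_x:=A^{1/2}(\mu-\delta_x)$.

Now run independent walks on the two networks, each with initial law $\mu$. The orders in which they discover the vertices define $f$ and $f'$ as in Lemma \ref{stair}. For each $U$, the vertices $f(U)$ and $f'(U)$ are independent, with laws $h_U$ and $h'_U$. Thus
\[
g_U(\mu,\mu)-g'_U(\mu,\mu)=A(\mu-h_U,\,\mu-h'_U)=\E\left[\langle v_{f(U)},v_{f'(U)}\rangle\right].
\]
Multiply by $\sigma_U$ and sum over $U$. The result follows from \eqref{Fsum} and Lemma \ref{stair}.
\end{proof}

\subsection{Dependence on the Measure}
In this subsection the network is fixed.

\begin{lemma}\label{convex}
If $\eta(V)=0$, then $F(\eta,\eta)\geq0$.
\end{lemma}

\begin{proof}
Write $\eta=L\varphi$. Given $U$, let $\psi(x):=\E_x[\varphi(X_{\tau_U})]$, so that $g_U\eta=\varphi-\psi$ by \eqref{dirichlet}. The function $L\psi$ vanishes off $U$, while for $x\in U$,
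\[
L\psi(x)=\sum_{y\in U}c_U(x,y)(\varphi(x)-\varphi(y)),\qquad\text{where}\quad c_U(x,y):=d(x)\,\P_x\big(X_{\tau_U^+}=y\big).
\]
Reversibility makes $c_U$ symmetric on $U\times U$, so
\begin{equation}\label{trace}
g_U(\eta,\eta)=\langle L\varphi,\varphi-\psi\rangle=L(\varphi,\varphi)-\frac12\sum_{x,y\in U}c_U(x,y)(\varphi(x)-\varphi(y))^2 .
\end{equation}

Fix $x\neq y$. Start the walk at $x$, and let $W$ be the set of vertices not visited by time $\tau_y$. If $U$ contains $x$ and $y$, then $X_{\tau_U^+}=y$ exactly when $\tau_y<\tau_x^+$ and $U\setminus\{x,y\}\subseteq W$. Consequently
\[
e(x,y):=-\sum_{U\supseteq\{x,y\}}\sigma_U\,c_U(x,y)
=d(x)\,\E_x\Big[\one\{\tau_y<\tau_x^+\}\sum_{S\subseteq W}(-1)^{|S|}\Big].
\]
The inner sum, which includes $S=\emptyset$, equals $\one\{W=\emptyset\}$. Hence $e(x,y)\geq0$. Summing \eqref{trace} with the signs $\sigma_U$ gives
\[
F(\eta,\eta)=L(\varphi,\varphi)+\frac12\sum_{x\neq y}e(x,y)(\varphi(x)-\varphi(y))^2\geq0.\qedhere
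\]
\end{proof}

We can now minimise $F(\mu,\mu)$ over signed measures of a given mass.

\begin{theorem}\label{cone}
For every $\mu\in\R^V$ and every $a\in V$,
\[
F(\mu,\mu)\geq\tfrac12\,\mu(V)^2\,F(a,a).
\]
In particular, $F$ is positive semidefinite.
\end{theorem}

\begin{proof}
The map $\rho\mapsto\lambda_\rho$ is given by a stochastic matrix, so there is a probability measure $\nu$ with $\lambda_\nu=\nu$. By Lemma \ref{last} we have $LF\nu=0$. Thus $F\nu$ is a constant, say $F_*$, and $F(\rho,\nu)=\rho(V)F_*$ for every $\rho\in\R^V$.

Write $\mu=\mu(V)\nu+\eta$, so that $\eta(V)=0$. Then $F(\eta,\nu)=0$, and Lemma \ref{convex} gives
\[
F(\mu,\mu)=\mu(V)^2F_*+F(\eta,\eta)\geq\mu(V)^2F_* .
\]
It remains to show that $F(a,a)\leq2F_*$. Averaging \eqref{diag} over $y$ with respect to $\nu$, and then using the entrywise bound in \eqref{basic}, we obtain
\[
F(a,a)-F_*=g_a(\lambda_a,\nu)\leq F(\lambda_a,\nu)=F_* .\qedhere
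\]
\end{proof}

We shall apply Theorem \ref{cone} in the following form, which reduces each of our problems to a quadratic form in two variables.

\begin{corollary}\label{plane}
For every probability measure $\mu$ and every $a\in V$ there are $p,q\geq0$ with
\[
F(a,a)=(p+q)^2,\qquad F(a,\mu)=p(p+q),\qquad F(\mu,\mu)\geq p^2+q^2 .
\]
\end{corollary}

\begin{proof}
Let $\alpha=F(\mu,\mu)$, $\beta=F(a,\mu)$ and $\gamma=F(a,a)$. By \eqref{basic} and \eqref{diag} we have $0\leq\beta\leq\gamma$. The numbers $p=\beta/\sqrt\gamma$ and $q=(\gamma-\beta)/\sqrt\gamma$ satisfy the two equalities.

Theorem \ref{cone}, applied to $\mu+t\delta_a$, gives $\alpha+2t\beta+t^2\gamma\geq(1+t)^2\gamma/2$ for every real $t$. At $t=1-2\beta/\gamma$ this reads $\alpha\geq\gamma-2\beta+2\beta^2/\gamma=p^2+q^2$.
\end{proof}

\section{Proof of Theorems \ref{peskun} \& \ref{start}}\label{chains}

For $u,v\in\R^2$, the largest eigenvalue of $(uv^{\mathsf T}+vu^{\mathsf T})/2$ is $(\langle u,v\rangle+\|u\|\|v\|)/2$. Hence
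\begin{equation}\label{product}
\langle u,z\rangle\langle v,z\rangle\leq\frac{\langle u,v\rangle+\|u\|\,\|v\|}{2}\,\|z\|^2\qquad\text{for all }z\in\R^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{peskun}]
The two networks have $\vol=1$, and the hypothesis says that $L'-L$ is positive semidefinite. By \eqref{basic} the stationary cover times are $F(\pi,\pi)$ and $F'(\pi,\pi)$, so Theorem \ref{mono} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{start}]
Take $p,q$ from Corollary \ref{plane} with $\mu=\pi$. By \eqref{product} with $u=(1,0)$ and $v=(1,1)$,
\[
F(a,\pi)=p(p+q)\leq\frac{1+\sqrt2}{2}\,(p^2+q^2)\leq\frac{1+\sqrt2}{2}\,F(\pi,\pi).
\]
This is the first inequality. For the second, the strong Markov property at $\taucov$ and \eqref{diag} give
\[
\E_a[\tauret]=\vol\cdot\big(F(a,\pi)+g_a(\lambda_a,\pi)\big)=\vol\cdot F(a,a),
\]
and $F(a,a)\leq2F(\pi,\pi)$ by Theorem \ref{cone}.
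\end{proof}

\section{Proof of Theorems \ref{worst} \& \ref{stationary}}\label{edges}

Let $F$ and $F^+$ be the cover kernels of $G$ and $G^+$. Let $\pi$ be the stationary distribution of $G$, and put $s=k/m$. The new edges contribute $2k$ to the sum of the degrees. So the degree vector of $G^+$ is $2m(\pi+s\rho)$ for some probability measure $\rho$. By \eqref{basic}, the walk on $G^+$ satisfies
\begin{equation}\label{plus}
\E^{G^+}_a[\taucov]=2m\,F^+(a,\pi+s\rho),\qquad t_\pi(G^+)=\frac{2m}{1+s}\,F^+(\pi+s\rho,\,\pi+s\rho).
\end{equation}
The difference between the Laplacians of $G^+$ and $G$ is the Laplacian of the new edges. It is positive semidefinite, so Theorem \ref{mono} applies with $F'=F^+$.

\subsection{Proof of Theorem \ref{stationary}}

\begin{proof}[Proof of Theorem \ref{stationary}]
By Theorem \ref{mono}, replacing $F^+$ by $F$ in the second formula of \eqref{plus} gives an upper bound. By Theorem \ref{cone} this bound is a convex function of $\rho$, so it is largest at some point mass $\delta_a$. With $p,q$ from Corollary \ref{plane}, applied to $F$, $\pi$ and $a$, we obtain
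\begin{equation}\label{statbound}
t_\pi(G^+)\leq\frac{2m}{1+s}\Big(F(\pi,\pi)+2sp(p+q)+s^2(p+q)^2\Big).
\end{equation}
The quadratic form $2sp(p+q)+s^2(p+q)^2$ has matrix
\begin{equation}\label{matrix}
\begin{pmatrix}2s+s^2&s+s^2\\ s+s^2&s^2\end{pmatrix},
\end{equation}
with trace $2s+2s^2$ and determinant $-s^2$. Its largest eigenvalue is $\kappa=s+s^2+s\sqrt{s^2+2s+2}$. Since $p^2+q^2\leq F(\pi,\pi)$, it follows from \eqref{statbound} that
\[
t_\pi(G^+)\leq\frac{1+\kappa}{1+s}\cdot2m\,F(\pi,\pi)=\Lambda(s)\,t_\pi(G).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{worst}}
Theorem \ref{mono} does not apply directly to $F^+(a,\pi)$, whose two arguments differ. Instead we apply it to $\pi+\theta\delta_a$, and use Corollary \ref{plane} in the new graph to isolate the cross term.

\begin{proof}[Proof of Theorem \ref{worst}]
Fix $a\in V$ and put $T=\tcov(G)/2m$. By \eqref{basic}, both $F(\pi,\pi)$ and $F(a,\pi)$ are at most $T$. Theorem \ref{cone} then gives $F(a,a)\leq2T$. Hence, by Theorem \ref{mono}, for every $\theta\geq0$ we have
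\begin{equation}\label{mix}
F^+(a,a)\leq2T,\qquad F^+(\pi+\theta\delta_a,\,\pi+\theta\delta_a)\leq(1+2\theta+2\theta^2)\,T .
\end{equation}

Take $p,q$ from Corollary \ref{plane}, now applied to $F^+$, $\pi$ and $a$, and let $z_1=p+\theta(p+q)$ and $z_2=q$. Then
\begin{equation}\label{norm}
z_1^2+z_2^2=p^2+q^2+2\theta p(p+q)+\theta^2(p+q)^2\leq F^+(\pi+\theta\delta_a,\,\pi+\theta\delta_a).
\end{equation}
We also have $p+q=(z_1+z_2)/(1+\theta)$ and $p=(z_1-\theta z_2)/(1+\theta)$. So for $r\geq0$,
\[
J(r):=F^+(a,\pi)+rF^+(a,a)=\frac{(z_1+z_2)\big((1+r)z_1+(r-\theta)z_2\big)}{(1+\theta)^2}.
\]
Apply \eqref{product} with $u=(1,1)$ and $v=(1+r,\,r-\theta)$, and then use \eqref{norm} and \eqref{mix}. This gives
\begin{equation}\label{general}
J(r)\leq\frac{1+2\theta+2\theta^2}{2(1+\theta)^2}\left(1+2r-\theta+\sqrt{2(1+r)^2+2(r-\theta)^2}\right)T .
\end{equation}
The choices $(r,\theta)=(0,1/3)$ and $(r,\theta)=(1/\sqrt2,1/\sqrt2)$ in \eqref{general} yield
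\begin{equation}\label{two}
J(0)\leq\frac{17(1+\sqrt5)}{48}\,T\qquad\text{and}\qquad J\big(1/\sqrt2\big)\leq\big(1+\sqrt2\big)\,T .
\end{equation}

Finally, $F^+(a,\rho)\leq F^+(a,a)$ by \eqref{diag}. So for any $0\leq r\leq s$, it follows from \eqref{plus} and \eqref{mix} that
\[
\E_a^{G^+}[\taucov]\leq2m\,J(s)\leq2m\big(J(r)+2(s-r)T\big).
\]
By \eqref{two}, taking $r=0$ proves the first bound of the theorem. When $s\geq1/\sqrt2$, taking $r=1/\sqrt2$ proves the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{best}]
If $m=1$, then the second bound of Theorem \ref{worst} applies and gives $2k+1$. If $m\geq2$, then the first bound gives at most $1.15+k<2k+1$. Equality holds when $G$ is a single edge and $k$ loops are added at one of its ends.
\end{proof}

\appendix
\section{Appendix}\label{appen}

We need three standard facts; see \cite{AF,LP}. The commute time between $x$ and $y$ is $2m\,R(x,y)$, where $R$ is the effective resistance. If $uv$ is a bridge with $e$ other edges on the side of $u$, then $\E_u[\tau_v]=2e+1$. Lastly, by Matthews' bound \cite{Matthews}, a walk started in $B\subseteq V$ visits all of $B$ in expected time at most $(1+\log|B|)\max_{x,y\in B}\E_x[\tau_y]$.

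\begin{proof}[Proof of Proposition \ref{tight}]
\textit{Item (i)}: Join two vertices by one edge, and attach loops so that their degrees are odd numbers $2mp$ and $2mq$, where $p+q=1$. Form $G^+$ by adding $k=sm$ loops at the first vertex. In either graph, the expected cover time from a vertex equals its degree. Therefore
\begin{equation}\label{ratios}
\frac{\tcov(G^+)}{\tcov(G)}=\frac{\max\{p+s,q\}}{\max\{p,q\}},\qquad
\frac{t_\pi(G^+)}{t_\pi(G)}=\frac{1}{1+s}\left(1+\frac{2sp+s^2}{p^2+q^2}\right).
\end{equation}
For odd $m$ we may take $p=q=1/2$, and then the first ratio is $1+2s$. If $s=1/m$ and $p\to1/\sqrt2$, then $p/(p^2+q^2)\to(1+\sqrt2)/2$. In that case the second ratio is $1+(\sqrt2+o(1))/m$.
\medskip

\noindent\textit{Item (ii)}: We replace the loops by dense simple graphs. Fix $p,q>0$ with $p+q=1$. Let $N\to\infty$, and put $D=\lceil\sqrt N\rceil$ and $M=N^{7/4}$. Take disjoint simple graphs $B_1$ and $B_2$, each on $N$ vertices and each containing $K_{D,N-D}$, with $\lfloor pM\rfloor$ and $\lfloor qM\rfloor$ edges respectively. Join them by a bridge to obtain $G$. Add $\lfloor sM\rfloor$ missing edges to $B_1$ to obtain $G^+$.

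Any two vertices of the same $B_i$ are joined by $D$ internally disjoint paths of length at most three. The resistance between them is thus at most $3/D$, and their commute time is $O(M/D)$. By Matthews' bound, a walk started in $B_i$ covers $B_i$ in expected time $o(M)$.

To cover the graph from $x\in B_i$, the walk must cross the bridge. Conversely, it suffices to cover $B_i$, reach the near end of the bridge, cross it, and cover the other part. So in both graphs $\E_x[\taucov]=2|E(B_i)|+o(M)$, uniformly in $x\in B_i$. It follows that both formulas in \eqref{ratios} hold in the limit.

Taking $p=q$ gives the ratio $1+2s$ for $\tcov$. The matrix \eqref{matrix} has positive entries, so we may also take $(p,q)$ to be its top eigenvector. This gives the ratio $(1+\kappa)/(1+s)=\Lambda(s)$ for $t_\pi$.

For $p=1/\sqrt2$ we have $\tcov(G)/t_\pi(G)\to p/(p^2+q^2)=(1+\sqrt2)/2$. For $p=1/2$ we have $t_\pi(G)=(1+o(1))m$, while $\E_x[\tauret]$ is at least the commute time $2m$ across the bridge. So both constants in Theorem \ref{start} are optimal.
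\medskip

\noindent\textit{Item (iii)}: Let $K=50$ and $V=\{o,u,v,w,z\}$. For $0\leq j\leq K$, let $G_j$ have
\begin{itemize}
\item $K$ parallel edges on each of the pairs $ou$, $uv$ and $ow$,
\item one edge $oz$, and $j$ parallel edges $uw$,
\item $2N$ loops at $v$, and $3N$ loops at $w$.
\end{itemize}
The cover kernel $F_j$ of $G_j$ does not depend on $N$. As $N\to\infty$ the stationary distribution tends to $\mu=\frac25\delta_v+\frac35\delta_w$. So by \eqref{basic},
\[
\frac{\tcov(G_j)}{10N}\longrightarrow T_j:=\max_{x\in V}F_j(x,\mu).
\]
It suffices to show that $T_K>T_0$. Indeed, then $T_{j+1}>T_j$ for some $j$, and we may take $G=G_j$ and $G^+=G_{j+1}$.

In $G_K$, solving \eqref{dirichlet} shows that $g_z\mu$ takes the values $1$, $1+\frac{7}{15K}$, $1+\frac{8}{15K}$ and $1+\frac{13}{15K}$ at $o$, $u$, $w$ and $v$ respectively. Thus \eqref{basic} gives
\[
T_K\geq g_z(v,\mu)=1+\frac{13}{15K}>1.0173 .
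\]

The graph $G_0$ is covered as soon as $v$, $w$ and $z$ have all been visited. By the strong Markov property at $\tau_z$,
\[
F_0(x,\mu)\leq g_z(x,\mu)+\P_x(\tau_z<\tau_v)\,g_v(z,\mu)+\P_x(\tau_z<\tau_w)\,g_w(z,\mu).
\]
Here $g_z(x,\mu)\leq1+\frac{4}{5K}$, $g_v(z,\mu)=\frac{6}{5K}$ and $g_w(z,\mu)=\frac{2}{5K}$. For $x=z$ the right-hand side is $\frac{8}{5K}<1$. For $x\neq z$ the walk must visit $o$ before $z$. Hence, for $y\in\{v,w\}$,
\[
\P_x(\tau_z<\tau_y)\leq\P_o(\tau_z<\tau_y)=\frac{R(o,y)}{1+R(o,y)}\leq R(o,y),
\]
where $R(o,v)=2/K$ and $R(o,w)=1/K$. We conclude that
\[
T_0\leq1+\frac{4}{5K}+\frac{14}{5K^2}<1.0172<T_K .\qedhere
\]
\end{proof}

\end{document}
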